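\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Lindeberg Replacement and Total Variation Bounds for Robbins-Monro Procedures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Konakov, Mammen and Huang used parametrix expansions to bound the total variation distance between a truncated Robbins-Monro procedure and its diffusion limit. We give a short, self-contained proof based on two Lindeberg replacements and a stopping argument. Read literally, their statement fails over very few steps, and it fails when the mean of the diffusion leaves the truncation ball. Our inequality holds for all grid times and all starting points, with one explicit term for each of these effects. Away from them it gives their rate, and a better one for step exponents between $2/3$ and $1$.
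\end{abstract}

\section{Introduction}

The subject of this paper is the Gaussian approximation of Robbins-Monro procedures in total variation. These procedures go back to \cite{RM}, and their weak limit theory is presented in the books \cite{BMP,KY}. Convergence of their transition densities was studied for a one-dimensional model in \cite{HK}, and in general by Konakov, Mammen and Huang \cite{KMH}. The main result of \cite{KMH}, Theorem 2.1 there, bounds the $L_1$-distance between the transition densities of a truncated procedure and of a linear diffusion. Its proof introduces a truncated diffusion and compares two parametrix series term by term. It relies on heat kernel estimates for unbounded drifts, on Edgeworth expansions, and on a stability theorem for diffusions.

Our aim is to show that none of these tools is needed. After a linear change of variables the diffusion is a sum of independent vectors. Until the truncation acts, the increments of the procedure have conditional densities close to fixed ones. The two sums can then be compared one summand at a time.

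We use the setting of \cite{KMH}. Let $\eta_1,\eta_2,\dots$ be i.i.d.\ and consider in $\R^d$ the recursion
\[
\theta_{k+1}=\theta_k-\gamma_{k+1}H(\theta_k,\eta_{k+1}),\qquad
\gamma_k=\frac{A}{k^\beta+B},
\]
where $A>0$, $B\ge0$ and $1/2<\beta\le1$. Put $h(\theta)=\E H(\theta,\eta_1)$ and $\xi(\theta,\cdot)=H(\theta,\cdot)-h(\theta)$, and let $R(\theta)$ be the covariance matrix of $\xi(\theta,\eta_1)$. For a shift $N$ and a fixed horizon $T>0$ put
\[
\gamma_k^N=\gamma_{N+k},\qquad t_k^N=\gamma_1^N+\dots+\gamma_k^N,\qquad
M(N)=\min\{k:t_k^N\ge T\}.
\]
Let $\bar\theta^N$ solve $\frac{\mathrm d}{\mathrm du}\bar\theta_u^N=-h(\bar\theta_u^N)$. The fluctuations $(\theta_{N+k}-\bar\theta^N_{t_k^N})/\sqrt{\gamma_k^N}$ are approximated by the diffusion
\begin{equation}\label{eq:X}
\mathrm dX_u=L_uX_u\dd u+R^{1/2}(\bar\theta_u^N)\dd W_u,\qquad
L_u=\bar\alpha I-\mathcal Dh(\bar\theta_u^N).
\end{equation}
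Here $W$ is a Brownian motion, $\mathcal Dh$ is the Jacobian of $h$, and $\bar\alpha\ge0$ is the limit of $(\sqrt{\gamma_k}-\sqrt{\gamma_{k+1}})\gamma_k^{-3/2}$. The value of $\bar\alpha$ plays no role in the proofs.

The ingredients of our argument are classical. Approximations of Robbins-Monro procedures by weighted sums of the noise are found in \cite{Ker,Rup}. The replacement method is Lindeberg's \cite{Lin}. For its use with martingales, where the independent summands smooth the test function, see \cite{Bol}. Bally and Rey \cite{BR} combine it with a Malliavin-type calculus to get total variation bounds for Markov chains. We obtain the smoothing by averaging score functions, as in the Stam--Blachman inequality \cite{Stam,Bla}, and by distributing derivatives over the factors of a convolution, as in \cite{BCG}. Dung and Thao \cite{DT} use averaged scores with Stein's method to prove total variation bounds for independent real summands. We also use Glaeser's inequality \cite{Gla} and the argument behind Ottaviani's maximal inequality. Everything we need from these sources is proved below.

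The statement in \cite{KMH} requires two corrections, which we show to be necessary. One concerns the starting point. The other is a term $n^{-1/2}$ for transitions over $n$ steps. Such a term does appear in the recent density comparison of Konakov, Kucher and Mammen \cite{KKM}, which assumes bounded coefficients. We refer throughout to the arXiv version of \cite{KMH}. We do not treat its pointwise density bounds or its results on growing grids.

The letters $C$ and $c$ denote positive constants that may change from one occurrence to the next. They do not depend on $N$, on the times $s,t$, or on the starting point $x$. We write $|\cdot|$ for the Euclidean norm and for the operator norm.

\section{Main Results}

\subsection{Assumptions and plan of the paper}

Put $w(z)=(1+|z|)^{-d-4}$. We assume that the following conditions hold on a ball $\mathcal U$ centred at a zero $\theta^*$ of $h$.
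\begin{itemize}
\item[(B1)] The function $h$ and its first two derivatives are bounded on $\mathcal U$, and $\bar\theta_u^N\to\theta^*$ uniformly in $u\in[0,T]$ as $N\to\infty$.
\item[(B2)] For $\theta\in\mathcal U$ the vector $\xi(\theta,\eta_1)$ has a $C^3$ density $f_\theta$. For $\theta,\theta'\in\mathcal U$ and $|\nu|\le3$,
\[
|\partial^\nu f_\theta|\le Cw,\qquad |f_\theta-f_{\theta'}|\le C|\theta-\theta'|\,w .
\]
\item[(B3)] $R(\theta)\ge cI$ for $\theta\in\mathcal U$.
\end{itemize}
These conditions follow from (A3)--(A5) of \cite{KMH}, which ask for five derivatives of the densities and for decay of order greater than $2d+6$. By (B2), $R$ is bounded and Lipschitz on $\mathcal U$.

Subsection \ref{sub:trunc} recalls the truncated procedure. Subsection \ref{sub:main} states the main result and compares it with \cite{KMH}. Subsection \ref{sub:repl} states the inequality for sums on which it rests. The proofs are collected in Section \ref{sec:proofs}.

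\subsection{The truncated Robbins-Monro procedure}\label{sub:trunc}

Write $\gamma=\gamma_1^N$ and $a_N=\ln(1/\gamma)$. Let $\chi_N:\R^d\to\R^d$ be measurable, with $\chi_N(y)=y$ for $|y|\le a_N$. For $|y|>a_N$, let $\chi_N(y)$ be a nonnegative multiple of $y$ of length at most $a_N$. The cut-off chosen in \cite{KMH} is of this kind. The truncated procedure is the Markov chain
\begin{equation}\label{eq:V}
\begin{split}
V^N_{t^N_{k+1}}=V^N_{t^N_k}&+\gamma^N_{k+1}F_N(t_k^N,V^N_{t^N_k})\,\chi_N(V^N_{t^N_k})\\
&-\sqrt{\gamma^N_{k+1}}\;\xi\Big(\bar\theta^N_{t_k^N}+\sqrt{\gamma_k^N}\,\chi_N(V^N_{t^N_k}),\,\eta_{N+k+1}\Big),
\end{split}
\end{equation}
where
\[
F_N(u,y)=\bar\alpha I-\int_0^1\mathcal Dh\big(\bar\theta_u^N+v\sqrt\gamma\,\chi_N(y)\big)\dd v .
\]
Since $a_N\sqrt\gamma\to0$, for large $N$ the functions $\mathcal Dh$ and $\xi(\cdot,\eta)$ are evaluated only in $\mathcal U$. In particular the chain has transition densities $p_N(s,t,x,z)$. Those of \eqref{eq:X} are denoted by $q(s,t,x,z)$.

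\subsection{Main result}\label{sub:main}

Let $\Phi$ solve $\partial_u\Phi(u,s)=L_u\Phi(u,s)$ with $\Phi(s,s)=I$. Given $X_s=x$, the mean of $X_u$ is $\Phi(u,s)x$. The margin by which this mean stays inside the truncation ball is
\[
r=r_N(s,t,x)=\Big(a_N-\max_{s\le u\le t}|\Phi(u,s)x|\Big)_+ .
\]

\begin{theorem}\label{thm:main}
There is $N_0$ such that for $N\ge N_0$, for $s=t_i^N$ and $t=t_j^N$ with $0\le i<j\le M(N)$, and for all $x\in\R^d$,
\[
\int_{\R^d}|p_N-q|(s,t,x,z)\dd z\le C\Big((\ln N)^2N^{-\beta/2}+(j-i)^{-1/2}+e^{-cr^2}\Big).
\]
\end{theorem}

The same bound holds for $\int(\sqrt{p_N}-\sqrt q)^2\dd z$, which is at most the left-hand side. Theorem 2.1 of \cite{KMH} asserts, for all $i<j$ and $|x|\le a_N/2$, that
\begin{equation}\label{eq:KMH}
\int_{\R^d}|p_N-q|(s,t,x,z)\dd z\le C\rho_N ,
\end{equation}
where $\rho_N=N^{-(1-\beta)}$ for $2/3<\beta<1$ and $\rho_N=(\ln N)^2N^{-\beta/2}$ otherwise. To compare the two statements, put
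\[
L_*=\bar\alpha I-\mathcal Dh(\theta^*),\qquad \kappa=\max_{0\le u\le T}|e^{uL_*}| .
\]
We have $\kappa=1$ whenever the symmetric part of $\mathcal Dh(\theta^*)$ is at least $\bar\alpha I$. An example is stochastic gradient descent at a minimum with $\beta<1$.

\begin{corollary}\label{cor:main}
Fix $0<\lambda<1/\kappa$. For large $N$, all $i<j$ and $|x|\le\lambda a_N$,
\begin{equation}\label{eq:cor}
\int_{\R^d}|p_N-q|(s,t,x,z)\dd z\le C\Big((\ln N)^2N^{-\beta/2}+(j-i)^{-1/2}\Big).
\end{equation}
In particular, if $\kappa<2$ and $c_0>0$ is fixed, then \eqref{eq:KMH} holds uniformly over $|x|\le a_N/2$ and $j-i\ge c_0\rho_N^{-2}$.
\end{corollary}

For small $c_0$ this covers all grid times with $t-s\ge(\ln N)^{-4}$. The next proposition shows that \eqref{eq:KMH} is false without restrictions, and that the thresholds $\rho_N^{-2}$ and $2$ cannot be improved. It is not used in the proof of the theorem.

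\begin{proposition}\label{prop:sharp}
\textup{(a)} For each choice of $A,B,\beta,T$ there is a model with $\kappa=1$, satisfying all assumptions of \cite{KMH}, such that for large $N$, all $i<j$ and all $x$,
\[
\int|p_N-q|(t_i^N,t_j^N,x,z)\dd z\ge c\,(j-i)^{-1/2}.
\]
\textup{(b)} In every model with $\kappa>2$ there are $u_0\in(0,T)$ and $x_0$ with $|x_0|=1/2$ such that the maximum of $\int|p_N-q|(0,t,a_Nx_0,z)\dd z$ over the grid times $t\ge u_0$ does not tend to $0$.
\end{proposition}

We add two comments. For $s=0$ and $t=t^N_{M(N)}$, the bound \eqref{eq:cor} and part (a) show that $N^{-\beta/2}$ is the optimal rate for every $\beta$, up to the logarithmic factor. So for the chain \eqref{eq:V} the rate $N^{-(1-\beta)}$, whose optimality is left open in \cite{KMH}, is not sharp. Next, the proof uses the value of the truncation level only through its order $\ln N$. If the chain is truncated at $\kappa a_N$ instead of $a_N$, then \eqref{eq:cor} holds for all $|x|\le a_N/2$, whatever the value of $\kappa$.

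\subsection{The replacement method}\label{sub:repl}

Let $C_b^\infty$ be the set of smooth functions on $\R^d$ that are bounded together with each derivative. For random vectors $Z,Z'$ put
\[
\Delta(Z,Z')=\sup\big\{|\E g(Z)-\E g(Z')|:\ g\in C_b^\infty,\ |g|\le1\big\}.
\]
This is the total variation norm of the difference of the laws. It equals the $L_1$-distance of the densities when these exist, and it is at most $2\PP(Z\ne Z')$.

We call a random vector \emph{$K$-regular} if it is centred and has a $C^3$ density $f$ with $|\partial^\nu f|\le Kw$ for $|\nu|\le3$. Its third moments are then bounded in terms of $K$ and $d$.

\begin{proposition}\label{prop:repl}
Let $Y_1,\dots,Y_n$ be $K$-regular with densities $\pi_1,\dots,\pi_n$, and let $G_1,\dots,G_n$ be independent and $K$-regular. Let $D_1,\dots,D_n$ be adapted to a filtration $(\F_k)$, and let $D_k$ have the conditional density $\tilde\pi_k$ given $\F_{k-1}$. Suppose that for constants $\delta,\mu$ and all $k$, almost surely,
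\[
|\tilde\pi_k-\pi_k|\le\delta w,\qquad |\E(D_k\mid\F_{k-1})|\le\mu,\qquad |\Cov Y_k-\Cov G_k|\le\delta .
\]
Then, with $C$ depending only on $K$ and $d$,
\[
\Delta\Big(\sum_{k=1}^nD_k,\sum_{k=1}^nG_k\Big)\le C\big(\mu\sqrt n+\delta(1+\ln n)+n^{-1/2}\big).
\]
\end{proposition}

The intermediate vectors $Y_k$ are the point of the method. Replacing $D_k$ directly by $G_k$ would cost $(n-k)^{-3/2}$, because only the later summands smooth the test function, and these errors do not have a small sum. Replacing $D_k$ by $Y_k$ always carries a small factor, $\delta$ or $\mu$. After that the summands are independent, so all $n-1$ others smooth the test function when $Y_k$ is replaced by $G_k$.

\section{Proofs}\label{sec:proofs}

In this section $N$ is always sufficiently large.

\subsection{Some bounds}\label{sub:bounds}

Clearly $\gamma$ is of order $N^{-\beta}$ and $a_N$ is of order $\ln N$. From $\gamma_k\ge c/k$ we get $M(N)\le CN$. Hence
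\begin{equation}\label{eq:steps}
c\gamma\le\gamma_k^N\le C\gamma\quad\text{for }0\le k\le M(N),\qquad\text{and so}\qquad M(N)\le C/\gamma .
\end{equation}
On $[0,T+\gamma]$ the functions $u\mapsto L_u$ and $u\mapsto R(\bar\theta_u^N)$ are bounded and Lipschitz, uniformly in $N$. Therefore $\Phi$ and its inverse are bounded, $\Phi$ is Lipschitz in both arguments, and
\begin{equation}\label{eq:flow}
\Phi(u+\varepsilon,u)=I+\varepsilon L_u+O(\varepsilon^2).
\end{equation}
We need one smoothing estimate, which is proved in Subsection \ref{sub:smooth}.

\begin{lemma}\label{lem:smooth}
Let $Z_1,\dots,Z_m$ be independent and $K$-regular, with $m\ge1$. For $g\in C_b^\infty$ put $Pg(y)=\E g(y+Z_1+\dots+Z_m)$. Then, with $C$ depending only on $K$ and $d$,
\[
\|\partial^\nu Pg\|_\infty\le Cm^{-|\nu|/2}\|g\|_\infty\qquad\text{for }1\le|\nu|\le3 .
\]
\end{lemma}

\subsection{Proof of Proposition \ref{prop:repl}}

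Since $\Delta\le2$, we may assume $n\ge2$. Only the individual laws of the $Y_k$ and $G_k$ matter, so we take these $2n$ vectors independent. Fix $g\in C_b^\infty$ with $|g|\le1$.

Put $S_k=D_1+\dots+D_k$ and $\varphi_k(y)=\E g(y+Y_{k+1}+\dots+Y_n)$. Summing the differences $\E\varphi_k(S_k)-\E\varphi_{k-1}(S_{k-1})$ gives
\[
\E g(S_n)-\E g\Big(\sum_kY_k\Big)=\sum_{k=1}^n\E\int\varphi_k(S_{k-1}+z)\,(\tilde\pi_k-\pi_k)(z)\dd z .
\]
The term $k=n$ is bounded by $C\delta$. For $k<n$, expand $\varphi_k$ to first order at $S_{k-1}$ and apply Lemma \ref{lem:smooth} with $m=n-k$. The constant term integrates to zero. The linear term contributes at most $C\mu(n-k)^{-1/2}$, since $\pi_k$ is centred. The remainder contributes at most $C\delta(n-k)^{-1}\int|z|^2w(z)\dd z$. So the sum is bounded in absolute value by $C(\mu\sqrt n+\delta(1+\ln n))$.

Next put $\psi_k(y)=\E g\big(y+\sum_{l<k}Y_l+\sum_{l>k}G_l\big)$. Then
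\[
\E g\Big(\sum_kY_k\Big)-\E g\Big(\sum_kG_k\Big)=\sum_{k=1}^n\big(\E\psi_k(Y_k)-\E\psi_k(G_k)\big).
\]
Expand $\psi_k$ to second order at $0$ and apply Lemma \ref{lem:smooth} with $m=n-1$. The vectors $Y_k$ and $G_k$ are centred, their covariances differ by at most $\delta$, and their third moments are bounded. So each term is bounded by $C(\delta n^{-1}+n^{-3/2})$, and the sum by $C(\delta+n^{-1/2})$. \hfill$\square$

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sub:proofmain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start both processes from $x$ at time $s$. Put $n=j-i$ and
\[
s_k=t^N_{i+k},\quad \varepsilon_k=\gamma^N_{i+k},\quad \zeta_k=\eta_{N+i+k},\quad
V_k=V^N_{s_k},\quad \vartheta_k=\bar\theta^N_{s_k},\quad \Phi_k=\Phi(t,s_k).
\]
Let $\F_k$ be generated by $\zeta_1,\dots,\zeta_k$.

\emph{Step 1: the independent summands.} The matrices $\Lambda_k=-\sqrt{\varepsilon_k/\gamma}\,\Phi_k$ and their inverses are bounded, by \eqref{eq:steps}. Define
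\[
Y_k=\Lambda_k\,\xi(\vartheta_{k-1},\zeta_k),\qquad
G_k=\gamma^{-1/2}\int_{s_{k-1}}^{s_k}\Phi(t,u)R^{1/2}(\bar\theta_u^N)\dd W_u .
\]
Variation of constants gives $X_t=\Phi_0x+\sqrt\gamma\,(G_1+\dots+G_n)$. The $G_k$ are independent centred Gaussian vectors with $cI\le\Cov G_k\le CI$, by (B3). Together with (B2), this shows that all $Y_k$ and $G_k$ are $K$-regular for a fixed $K$. Since $\Phi(t,u)$ and $R(\bar\theta^N_u)$ are Lipschitz in $u$,
\[
\Cov G_k=\Lambda_kR(\vartheta_{k-1})\Lambda_k^\top+O(\gamma)=\Cov Y_k+O(\gamma).
\]

\emph{Step 2: the increments of the chain.} Let $\tau$ be the first $k\in\{0,\dots,n-1\}$ with $|V_k|>a_N$, and let $\tau=n$ if there is none. Define
\[
D_k=\begin{cases}\gamma^{-1/2}(\Phi_kV_k-\Phi_{k-1}V_{k-1})&\text{if }k\le\tau,\\ Y_k&\text{if }k>\tau,\end{cases}
\qquad S_k=D_1+\dots+D_k .
\]
The event $\{k\le\tau\}$ belongs to $\F_{k-1}$. On its complement $\tilde\pi_k=\pi_k$. On the event itself $|V_{k-1}|\le a_N$, so \eqref{eq:V} gives $D_k=b_k+\Lambda_k\xi(\theta',\zeta_k)$ with the $\F_{k-1}$-measurable vectors
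\begin{align*}
\theta'&=\vartheta_{k-1}+\sqrt{\varepsilon_{k-1}}\,V_{k-1},\\
b_k&=\gamma^{-1/2}\,\Phi_k\big[I+\varepsilon_kF_N(s_{k-1},V_{k-1})-\Phi(s_k,s_{k-1})\big]V_{k-1}.
\end{align*}
By (B1), $F_N(s_{k-1},V_{k-1})=L_{s_{k-1}}+O(a_N\sqrt\gamma)$. By \eqref{eq:flow} the square bracket is therefore $O(a_N\gamma^{3/2})$, and
\[
|\E(D_k\mid\F_{k-1})|=|b_k|\le Ca_N^2\gamma .
\]
Moreover $w(\Lambda_k^{-1}(z-y))\le Cw(z)$ for $|y|\le1$, so (B2) yields
\begin{align*}
|\tilde\pi_k-\pi_k|(z)&=|\det\Lambda_k|^{-1}\,\big|f_{\theta'}(\Lambda_k^{-1}(z-b_k))-f_{\vartheta_{k-1}}(\Lambda_k^{-1}z)\big|\\
&\le C\big(|\theta'-\vartheta_{k-1}|+|b_k|\big)w(z)\le Ca_N\sqrt\gamma\,w(z).
\end{align*}
Thus Proposition \ref{prop:repl} applies with $\mu=Ca_N^2\gamma$ and $\delta=Ca_N\sqrt\gamma$. Since $n\le C/\gamma$, we obtain
\begin{equation}\label{eq:Delta}
\Delta_0:=\Delta(\Phi_0x+\sqrt\gamma\,S_n,\,X_t)\le C\big(a_N^2\sqrt\gamma+n^{-1/2}\big).
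\end{equation}
On $\{\tau=n\}$ the sum $S_n$ telescopes, and $\Phi_0x+\sqrt\gamma\,S_n=V_n$. Hence
\begin{equation}\label{eq:split}
\Delta(V_n,X_t)\le\Delta_0+2\PP(\tau<n).
\end{equation}

\emph{Step 3: the exit probability.} Let $k<n$. On $\{\tau=k\}$ we have, for a constant $c_1>0$,
\[
\sqrt\gamma\,|S_k|=\big|\Phi_k\big(V_k-\Phi(s_k,s)x\big)\big|\ge c_1r,\qquad S_n-S_k=Y_{k+1}+\dots+Y_n .
\]
The vector $\sqrt\gamma\,(Y_{k+1}+\dots+Y_n)$ is independent of $\F_k$, and its second moment is at most $Cn\gamma\le C$. By Chebyshev's inequality its length is at most a constant $C_1$ with probability at least $1/2$. Summing over $k$ gives
\begin{align*}
\tfrac12\PP(\tau<n)&\le\PP\big(\sqrt\gamma\,|S_n|\ge c_1r-C_1\big)\\
&\le\Delta_0+\PP\big(|X_t-\Phi_0x|\ge c_1r-C_1\big)\le\Delta_0+Ce^{-cr^2},
\end{align*}
because $X_t-\Phi_0x$ is a centred Gaussian vector with bounded covariance. With \eqref{eq:Delta} and \eqref{eq:split} this proves the theorem.
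\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By (B1), $L_u\to L_*$ uniformly. Gronwall's inequality gives $\Phi(u,s)-e^{(u-s)L_*}\to0$ uniformly in $0\le s\le u\le T+\gamma$. For $|x|\le\lambda a_N$ it follows that $r\ge(1-\lambda\kappa-o(1))a_N$, so $e^{-cr^2}\le e^{-a_N}=\gamma$. This proves \eqref{eq:cor}. For the last assertion take $\lambda=1/2$, and note that $(\ln N)^2N^{-\beta/2}\le C\rho_N$ for every $\beta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

(a) Take $d=1$, $\bar\theta^N\equiv0$, and
\[
H(\theta,\eta)=h(\theta)+\eta,\qquad h(\theta)=\bar\alpha\tanh\theta+\tanh^3\theta,\qquad \eta_1=(\Gamma-9)/3,
\]
where $\Gamma$ has the density $z^8e^{-z}/8!$ on $(0,\infty)$. This density is $C^7$ on $\R$ with exponentially decaying derivatives, and the assumptions of \cite{KMH} hold. Here $L_u=0$ and $R=1$, so $X$ is a Brownian motion and $\E\sin\big((X_t-x)/\sqrt{t-s}\big)=0$.

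Since $h'(\theta)=\bar\alpha+O(\theta^2)$, we have $|F_N\chi_N|\le Ca_N^3\gamma$. In the notation of Subsection \ref{sub:proofmain},
\[
\frac{V_n-x}{\sqrt{t-s}}=-\sum_{k=1}^n\omega_k\zeta_k+O(a_N^3\gamma),\qquad \omega_k=\sqrt{\frac{\varepsilon_k}{t-s}} .
\]
From $\sum\omega_k^2=1$ we get $n^{-1/2}\le\sum\omega_k^3\le1$. For $0\le\omega\le1$, the number
$\E e^{-\mathrm i\omega\eta_1}=e^{3\mathrm i\omega}(1+\mathrm i\omega/3)^{-9}$
has modulus at least $e^{-\omega^2/2}$. Its argument $3\omega-9\arctan(\omega/3)$ lies in $[\omega^3/10,\,\omega^3/9]$. Multiplying over $k$ and taking imaginary parts, we find
\[
\E\sin\frac{V_n-x}{\sqrt{t-s}}\ge e^{-1/2}\sin\Big(\frac1{10\sqrt n}\Big)-Ca_N^3\gamma\ge cn^{-1/2},
\]
where the last step uses $n\le C/\gamma$. As $|\sin|\le1$, this proves (a).

\medskip
(b) Choose $x_0$ with $|x_0|=1/2$ such that $y(u)=e^{uL_*}x_0$ leaves the closed unit ball before time $T$. The derivative $y'=L_*y$ never vanishes, since $y$ is not constant. So there are an interval $[u_1,u_2]\subset(0,T)$, a number $\ell>1$ and a vector $v$ such that $|y|>\ell$ and $\langle v,y'\rangle>0$ on $[u_1,u_2]$. Put $u_0=u_1/2$. Start both processes from $a_Nx_0$ at time $0$, and let $V^N$ be constant between grid points.

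Suppose that the maximum in (b) tends to $0$. The vector $X_u$ has mean $a_N(y(u)+o(1))$ and bounded covariance. Hence $V_u^N/a_N\to y(u)$ in probability for each $u\in[u_1,u_2]$. In \eqref{eq:V} we have $F_N\to L_*$ uniformly and $|\chi_N|\le a_N$, and the noise terms are martingale differences with bounded total variance. Therefore
\[
J_N:=\int_{u_1}^{u_2}\frac{\langle v,L_*\chi_N(V_u^N)\rangle}{a_N}\dd u
=\frac{\langle v,V^N_{u_2}-V^N_{u_1}\rangle}{a_N}+o_P(1).
\]
So $J_N$ tends in probability to $J=\int_{u_1}^{u_2}\langle v,y'(u)\rangle\dd u>0$. The integrand of $J_N$ is bounded, and thus $\E J_N\to J$.

On the other hand, fix $u\in[u_1,u_2]$. With probability tending to one, $\chi_N(V_u^N)$ equals $V_u^N$ times a factor in $[0,1/\ell]$. The expectation of the integrand therefore has upper limit at most $\langle v,y'(u)\rangle/\ell$. Fatou's lemma gives $J\le J/\ell$, a contradiction. \hfill$\square$

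\subsection{Proof of Lemma \ref{lem:smooth}}\label{sub:smooth}

Let $f$ be the density of $Z_k$. For $|y|\le1$ we have $w(z+y)\le Cw(z)$. So there is $K'=K'(K,d)$ such that $|\nabla f|\le K'w$ and
\[
0\le f(z+y)\le f(z)+\langle y,\nabla f(z)\rangle+\tfrac12K'w(z)|y|^2\qquad\text{for }|y|\le1 .
\]
The choice $y=-\nabla f(z)/(K'w(z))$ gives Glaeser's inequality $|\nabla f|^2\le2K'wf$. In particular $\nabla f=0$ wherever $f=0$. The scores $\sigma_k=(\nabla f/f)(Z_k)$ are thus independent and satisfy
\[
\E\sigma_k=\int\nabla f\dd z=0,\qquad \E|\sigma_k|^2\le2K'\int w\dd z .
\]
Integration by parts in the $k$-th variable shows that, for every $k$,
\[
\nabla Pg(y)=-\E\big[g(y+Z_1+\dots+Z_m)\,\sigma_k\big].
\]
Averaging over $k$, we obtain the case $|\nu|=1$:
\[
|\nabla Pg(y)|\le\|g\|_\infty\Big(\E\Big|\frac1m\sum_{k=1}^m\sigma_k\Big|^2\Big)^{1/2}\le Cm^{-1/2}\|g\|_\infty .
\]

Now let $l=|\nu|\in\{2,3\}$. If $m\le2$, move all derivatives onto the density of $Z_1$, which gives the bound $C\|g\|_\infty$. If $m\ge3$, split the summands into $l$ groups of at least $\lfloor m/3\rfloor$ elements each. The corresponding operators $P_1,\dots,P_l$ preserve $C_b^\infty$ and commute with derivatives. Writing $\partial^\nu=\partial_{k_1}\cdots\partial_{k_l}$, we have
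\[
\partial^\nu Pg=(\partial_{k_1}P_1)\cdots(\partial_{k_l}P_l)\,g ,
\]
and the case $|\nu|=1$ applies to each factor. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BR} V. Bally and C. Rey. Approximation of Markov semigroups in total variation distance. \emph{Electron. J. Probab.} 21, 2016.

\bibitem{BMP} A. Benveniste, M. M\'etivier and P. Priouret. \emph{Adaptive Algorithms and Stochastic Approximations}. Springer, 1990.

\bibitem{Bla} N. M. Blachman. The convolution inequality for entropy powers. \emph{IEEE Trans. Inform. Theory} 11:267--271, 1965.

\bibitem{BCG} S. G. Bobkov, G. P. Chistyakov and F. G\"otze. Fisher information and the central limit theorem. \emph{Probab. Theory Related Fields} 159:1--59, 2014.

\bibitem{Bol} E. Bolthausen. Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} 10:672--688, 1982.

\bibitem{DT} N. T. Dung and H. T. P. Thao. Total variation bounds in the Lindeberg central limit theorem. arXiv:2511.02391, 2025.

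\bibitem{Gla} G. Glaeser. Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier} 13:203--210, 1963.

\bibitem{HK} L. Huang and V. Konakov. A local limit theorem for Robbins-Monro procedure. arXiv:1810.09678, 2018.

\bibitem{Ker} G. Kersting. Almost sure approximation of the Robbins-Monro process by sums of independent random variables. \emph{Ann. Probab.} 5:954--965, 1977.

\bibitem{KKM} V. Konakov, D. Kucher and E. Mammen. Strong invariance principles for diffusions, Markov chains and their perturbations. arXiv:2606.11142, 2026.

\bibitem{KMH} V. Konakov, E. Mammen and L. Huang. Local limit theorems and strong approximations for Robbins-Monro procedures. \emph{Statistics}, 2025, doi:10.1080/02331888.2025.2562301. arXiv:2304.10673.

\bibitem{KY} H. J. Kushner and G. G. Yin. \emph{Stochastic Approximation and Recursive Algorithms and Applications}. Second edition, Springer, 2003.

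\bibitem{Lin} J. W. Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} 15:211--225, 1922.

\bibitem{RM} H. Robbins and S. Monro. A stochastic approximation method. \emph{Ann. Math. Statist.} 22:400--407, 1951.

\bibitem{Rup} D. Ruppert. Almost sure approximations to the Robbins-Monro and Kiefer-Wolfowitz processes with dependent noise. \emph{Ann. Probab.} 10:178--187, 1982.

\bibitem{Stam} A. J. Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Information and Control} 2:101--112, 1959.

\end{thebibliography}

\end{document}
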